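# Narrow escape at singular boundary points in any dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** Singer, Schuss and Holcman computed the mean time for Brownian motion on a surface to reach a small window at a smooth point, a corner or a circular cusp. They left singular points in three dimensions open. We find the exact leading asymptotics at every subanalytic boundary point in dimensions two and three, and at every subanalytic cusp or conical point in any dimension. At a cusp the answer depends only on the volume of small balls. In three dimensions exactly four growth laws occur. On surfaces we also obtain the constant term, and we show that a generic cusp contributes an additional logarithm.

## 1. Introduction

### 1.1 Setting

Let $(\Sigma,g)$ be a smooth Riemannian manifold of dimension $n\ge2$. Let $\Omega\subset\Sigma$ be connected, open and relatively compact, with volume $V$. Write
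$$\bar f=\frac1V\int_\Omega f,\qquad \mathcal E(f,\phi)=\int_\Omega\nabla f\cdot\nabla\phi,\qquad \mathcal E(f)=\mathcal E(f,f).$$
Our only global assumption is the Poincaré inequality
$$\|f-\bar f\|_2^2\le c_P\,\mathcal E(f),\qquad f\in H^1(\Omega).\tag{P}$$
It holds for bounded Lipschitz domains and for all bounded connected subanalytic open sets [VV]. It therefore holds for connected finite unions of bi-Lipschitz images of such sets.

For compact $W\subset\overline\Omega$, let $H_W$ be the closure in $H^1(\Omega)$ of the functions vanishing near $W$. Brownian motion reflected at $\partial\Omega$ and absorbed at $W$ is the diffusion with Dirichlet form $(\mathcal E,H_W)$. Its mean lifetime $u_W(x)=E_x\tau$ is the solution in $H_W$ of
$$\mathcal E(u_W,\phi)=\int_\Omega\phi\qquad(\phi\in H_W).$$
Put $T(W)=\bar u_W$. For diffusion coefficient $D$, divide all times by $D$. The window at $p\in\partial\Omega$ is
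$$W_\varepsilon=\partial\Omega\cap\overline B(p,\varepsilon).$$

### 1.2 Previous results

For $n=2$, Singer, Schuss and Holcman [SSH] formally derived $E\tau=\frac V\alpha(\log\frac1\varepsilon+O(1))$ at a smooth point ($\alpha=\pi$) or a corner of angle $\alpha$. Between two tangent circles they found $E\tau=c/\varepsilon+O(1)$. They noted that three-dimensional singularities are "much richer" and postponed their study.

For smooth boundaries there is now a detailed rigorous theory.

- Expansions in dimensions two and three were proved in [CF, AKKL]. Three-manifolds are treated in [NTT], interior traps on surfaces in [NTTT], and eigenvalues in [FNO].
- Refined planar results with several windows appear in [CLNV, DLNN].
- Carillo, Lelièvre, Normand, Stoltz and Vaes [CLNSV] obtain the leading term, with error bounds, in every dimension. Their targets are $\overline\Omega\cap\overline B(p,\varepsilon)$ in a smooth domain.

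Less is known at singular points. Grebenkov [G] gave an exact formula, in terms of the Riemann map, for one arc of a simply connected planar domain. Holcman and Schuss [HS] treated special funnels formally. The theory of [MNP] handles singular perturbations near model singularities such as cones. Mosca [M] studies capacities and Green functions at isolated singularities of subanalytic sets. There the link is a closed smooth manifold, so there is no reflecting wall or boundary window.

I know of no earlier escape asymptotics for general singular boundary points in dimension three or higher.

### 1.3 Main theorem

Call $p\in\partial\Omega$ **tame** if, in some $C^1$ chart centred at $p$, the set $\Omega$ is subanalytic near $p$ and $\partial\Omega$ has local dimension $n-1$ at $p$. The dimension condition only excludes windows of zero capacity, which are never hit. The definition covers $C^1$ boundaries, polyhedra, and domains given by finitely many analytic inequalities. The singularity need not be isolated.

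Normalize the chart so that $g(0)$ is Euclidean. As recalled in Section 2,
$$v(r):=|\Omega\cap B(p,r)|\sim a\,r^\mu\log^k(1/r)\qquad(r\to0),\tag{1}$$
with $a>0$, $\mu\ge n$ rational, and $k\ge0$ an integer. Define
$$R(\varepsilon)=\frac{\varepsilon^2}{\mu(\mu-2)\,v(\varepsilon)}\quad\text{if }\mu>2,\qquad R(\varepsilon)=\frac1{2a}\log\frac1\varepsilon\quad\text{if }\mu=2.$$

Let $C$ be the open cone of points having a neighbourhood $O$ such that $\varepsilon O\subset\Omega$ for all small $\varepsilon$. Every tame point is of exactly one of three types:

- a **cusp**, if $C=\emptyset$ (equivalently, $\mu>n$);
- **conical**, if $C\neq\emptyset$ and $\dim\partial C=n-1$ (this includes smooth points, edges and vertices);
- a **needle**, if $C\ne\emptyset$ and $\dim\partial C\le n-2$.

For $n\ge3$ put
$$\operatorname{cap}(C)=\inf\Big\{\int_C|\nabla\phi|^2:\ \phi\in H^1(C)\text{ has bounded support and }\phi=1\text{ near }\partial C\cap\overline B_1\Big\}.$$

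At a needle in dimension three, let $E_1(r),\dots,E_M(r)$ be the components of $\{\omega\in S^2:r\omega\notin\Omega\}$ that are not single points. Define $b_{il}\ge0$ by $\operatorname{diam}(E_i(r)\cup E_l(r))\asymp r^{b_{il}}$, and put
$$b=\min\Big\{\sum_{i,l}b_{il}q_iq_l:\ q_i\ge0,\ \sum_iq_i=1\Big\}.$$
Section 6 shows that $b$ is well defined and positive.

**Theorem 1.** Let $p$ be tame, and let $\varepsilon\to0$.

(a) In every dimension, $T(\overline\Omega\cap\overline B(p,\varepsilon))\sim VR(\varepsilon)$.

(b) If $n=2$, or if $p$ is a cusp, then $T(W_\varepsilon)\sim VR(\varepsilon)$.

(c) If $n\ge3$ and $p$ is conical, then $0<\operatorname{cap}(C)<\infty$ and
$$T(W_\varepsilon)\sim\frac{V}{\operatorname{cap}(C)\,\varepsilon^{n-2}}.$$

(d) If $n=3$ and $p$ is a needle, then
$$T(W_\varepsilon)\sim\frac{bV}{2\pi\varepsilon}\log\frac1\varepsilon .$$

In each case $E_x\tau/T\to1$ locally uniformly in $x\in\Omega$, and the principal eigenvalue satisfies $T\le1/\lambda_1\le T+c_P$. From a uniform starting point, $\tau/T$ converges in law to the exponential distribution of mean one.

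Part (b) contains the three leading-order formulas of [SSH]. Part (a) extends the one-target leading term of [CLNSV] to all tame points. The next statement answers the question left open in [SSH] throughout the tame class.

**Corollary 2.** At a tame point in dimension three, $T(W_\varepsilon)$ is asymptotic to a positive multiple of one of
$$\frac1\varepsilon,\qquad\frac{\log(1/\varepsilon)}{\varepsilon},\qquad\frac1{\varepsilon^{\lambda}},\qquad\frac1{\varepsilon^{\lambda}\log(1/\varepsilon)}\qquad(\lambda\in\mathbb Q,\ \lambda>1).$$
All four laws occur.

Here are examples in $\mathbb R^3$, with $\gamma>1$ rational.

| $\Omega$ near $p$ | Asymptotics of $T(W_\varepsilon)/V$ |
|---|---|
| Half-space (Rayleigh's classical formula) | $1/(4\varepsilon)$ |
| Complement of $\{x\ge0,\ y^2+z^2\le x^{2\gamma}\}$ | $(\gamma-1)\log(1/\varepsilon)/(2\pi\varepsilon)$ |
| $\{x>0,\ y^2+z^2<x^{2\gamma}\}$ | $1/((2\gamma-1)\pi\varepsilon^{2\gamma-1})$ |
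| Gap between internally tangent spheres of radii $R_1<R_2$ | $R_1R_2/(2\pi(R_2-R_1)\varepsilon^2)$ |
| $\{x>0,\ y^2z^2+x^6(y^2+z^2)<x^{10}\}$ | $1/(16\varepsilon^4\log(1/\varepsilon))$ |

In the last example the cross-section at $x$ has area
$$4x^5\int_0^1\sqrt{\frac{1-s^2}{x^2+s^2}}\,ds\sim4x^5\log\frac1x,$$
so $v(r)\sim\frac23r^6\log(1/r)$.

### 1.4 The constant term on surfaces

Let $n=2$, with geodesic polar coordinates $(r,\theta)$ at $p$. Suppose that a component of $\Omega\cap B(p,2r_0)$ has the form
$$U=\{0<r<2r_0,\ \theta_0(r)<\theta<\theta_1(r)\}.$$
Assume that the $\theta_i$ are $C^1$ with bounded derivatives, and that $cr\le\theta_1-\theta_0<2\pi$ for some $c>0$. This covers $C^2$ boundary points, corners between $C^2$ arcs, and cusps between $C^2$ arcs of different curvature. The topology of $\Omega$ is unrestricted.

Let $A(r)$ be the length of $U\cap\partial B(p,r)$, and let $J(r)=\int_r^{r_0}ds/A(s)$. Regard $J$ also as a function on $\Omega$ that vanishes outside $U\cap B(p,r_0)$.

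Let $W$ consist of $p$ and $m\in\{1,2\}$ of the two sides $\{\theta=\theta_i(r),\ r\le\varepsilon\}$. Absorption takes place from within $U$. Thus $H_W$ is now the closure of the functions that vanish in $U$ near $W$.

**Theorem 3.** There is a unique function $N$, the Neumann function with pole $p$, such that $N-J\in H^1(\Omega)$, $\bar N=0$, and $\mathcal E(N,\phi)=-\bar\phi$ for all $\phi\in H^1(\Omega)$ vanishing near $p$. As $\varepsilon\to0$,
$$\frac{T(W)}V=J(\varepsilon)+\frac1\pi\log\frac4m+\mathcal E(N-J)-2\bar J+o(1).$$
Moreover $E_x\tau=T(W)-VN(x)+o(1)$, locally uniformly in $\Omega$.

In particular, at a corner of angle $\alpha>0$,
$$\frac{T(W)}V=\frac1\alpha\log\frac1\varepsilon+\text{const}+o(1).$$
At a cusp between $C^4$ arcs with geodesic curvatures $\kappa_0<\kappa_1$ at $p$,
$$\frac{T(W)}V=\frac{2}{(\kappa_1-\kappa_0)\,\varepsilon}-\frac{2(\kappa_1'-\kappa_0')}{3(\kappa_1-\kappa_0)^2}\log\frac1\varepsilon+\text{const}+o(1).\tag{2}$$
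Here both arcs are oriented away from $p$, and primes denote arclength derivatives at $p$.

The $O(1)$ remainder found in [SSH] for circles therefore fails at a generic cusp. The coefficient of the logarithm is a multiple of Kasner's conformal invariant of a horn angle.

**Scope.** For boundary windows at needles in dimension $n\ge4$, I prove only that $\varepsilon^{n-2}T(W_\varepsilon)\to\infty$. At smooth points the works cited above give finer remainders, and I do not improve them.

**Method.** The main new ingredient is Lemma 4, a subanalytic counterpart in any dimension of the Ahlfors–Warschawski strip estimates [W]. It uses the Knothe–Rosenblatt rearrangement to construct curves that carry volume exactly from one sphere to the next. O-minimality forces these curves to be asymptotically radial. Bounding a resistance by averaging over curves is the classical method of random paths [LP].

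## 2. Preliminaries

### 2.1 A variational formula

The facts in this subsection are standard for reversible processes; compare [AF]. Put
$$\Gamma(W)=\min\{\mathcal E(f):f\in H_W,\ \bar f=1\}.$$
By (P) the minimum is attained. Replacing $f$ by $|f|/\overline{|f|}$, we may take the minimizer nonnegative. It satisfies $\mathcal E(f,\phi)=\Gamma\bar\phi$ for $\phi\in H_W$. If $\Gamma>0$, it follows that $u_W=Vf/\Gamma$ and
$$T(W)=V/\Gamma(W).\tag{3}$$

We can now deduce the last assertions of Theorem 1 from $T\to\infty$.

Since $\mathcal E(u_W)=VT$, (P) gives $\|u_W-T\|_2=O(\sqrt T)$. Also $\Delta u_W=-1$. Interior estimates then give $u_W/T\to1$ locally uniformly.

Next, $\|f\|_2^2=V\bar f^2+\|f-\bar f\|_2^2$. Dividing by $\mathcal E(f)$ and maximizing over $H_W$ gives $T\le1/\lambda_1\le T+c_P$.

Finally, let $\nu$ be the spectral measure of the constant function $V^{-1/2}$. From a uniform start, $P(\tau>t)=\int e^{-t\lambda}d\nu$ and $T=\int\lambda^{-1}d\nu$. The variable $\lambda_1/\lambda\le1$ has $\nu$-mean $\lambda_1T\to1$. Hence $\lambda T\to1$ in $\nu$-probability, and $P(\tau>tT)\to e^{-t}$.

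### 2.2 Tools from tame geometry

From now on, "subanalytic" means globally subanalytic. "Definable" means definable in the larger structure $\mathbb R_{\mathrm{an},\exp}$. Both structures are o-minimal [DM]. We use the standard consequences [D]: monotonicity, $C^k$ cell decomposition, dimension theory, definable choice and Hardt triviality. Subanalytic functions of one variable have convergent Puiseux expansions. We also use the following three facts.

**(T1)** A bounded definable function $\theta(r)$ satisfies $r\theta'(r)\to0$ as $r\downarrow0$. Indeed, the limit exists in $[-\infty,\infty]$ by monotonicity, and a nonzero limit would make $\theta$ unbounded.

**(T2)** ([CLR]; [CM, Theorem 1.3].) Let $h(x,y)$ be subanalytic and integrable in $y$ for every $x$. Then $\int h(x,y)\,dy$ is a finite sum of products of subanalytic functions and logarithms of positive subanalytic functions. In particular, it is definable.

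**(T3)** A compact subanalytic set $Y\subset\mathbb R^n$ of dimension at most $n-2$ has finite $\mathcal H^{n-2}$ measure, and hence zero capacity ([EG, §4.7]; for $n=2$ use logarithmic cutoffs). So there are Lipschitz functions $0\le\chi_j\le1$, equal to $1$ near $Y$, that tend to $0$ in $H^1(\mathbb R^n)$. For any open set $O$ and any bounded $w\in H^1(O)$, we then have $(1-\chi_j)w\to w$ in $H^1(O)$.

### 2.3 Local notation

In Sections 2–6 we work in the tame chart. Let $B_r$ and $S_r$ be the Euclidean ball and sphere about $0$. For a small $r_0$, put
$$G=\Omega\cap B_{2r_0},\qquad A(r)=\mathcal H^{n-1}(G\cap S_r),\qquad J(r)=\int_r^{r_0}\frac{ds}{A(s)}.$$
By o-minimality we may assume $A>0$ on $(0,r_0]$.

By (T2), $A(r)$ is a polynomial in $\log r$ with Puiseux coefficients for small $r$. Hence $A(r)\sim\mu a\,r^{\mu-1}\log^k(1/r)$. Since $A(r)\le cr^{n-1}$, we have $\mu\ge n$, and $k=0$ if $\mu=n$. Integration gives (1) for Euclidean balls, and
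$$J(\varepsilon)\sim R(\varepsilon)\to\infty.\tag{4}$$

Riemannian and Euclidean volumes and energies are comparable on $G$. On $B_r$ they agree up to a factor $1+o(1)$ as $r\to0$. A geodesic ball of radius $r$ lies between Euclidean balls of radii $(1\pm o(1))r$. Also $\Gamma$ is monotone in $W$, and all our asymptotic expressions are regularly varying. We may therefore use Euclidean balls throughout, and take $v$ to be Euclidean volume.

Let $Z$ be the tangent cone of $\partial G$. It consists of all limits of $x_j/\varepsilon_j$ with $x_j\in\partial G$ and $\varepsilon_j\downarrow0$. The set $Z\times\{0\}$ lies in the frontier of the $n$-dimensional set $\{(x,\varepsilon):\varepsilon>0,\ \varepsilon x\in\partial G\}$. Hence $\dim Z\le n-1$.

If $x\notin Z$, then for a small ball $O\ni x$ and small $\varepsilon_0$, the connected set $\bigcup_{0<\varepsilon<\varepsilon_0}\varepsilon O$ misses $\partial G$. It follows that $C$ is a union of components of $\mathbb R^n\setminus Z$, and
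$$1_{G/\varepsilon}\to1_C\quad\text{almost everywhere.}\tag{5}$$
In particular, $C=\emptyset$ if and only if $v(r)=o(r^n)$.

### 2.4 Deduction of Corollary 2 from Theorem 1

It suffices to show that $k\le1$ when $n=3$. Longitude and height are subanalytic area-preserving coordinates on $S^2$. Thus $A(r)=r^2\int_{-1}^1\ell(r,y)\,dy$, where $\ell\ge0$ is bounded and subanalytic.

The subanalytic preparation theorem [CM, §2] partitions the domain into finitely many cells. On each open cell, $\ell\asymp c(r)|y-\vartheta(r)|^q$. Here $c$ and $\vartheta$ are subanalytic, $q$ is rational, and $y\ne\vartheta(r)$.

The integral over such a cell runs between subanalytic endpoints. By Puiseux expansion it is zero, or comparable to $r^s$ or to $r^s\log(1/r)$ for some $s$. All terms are nonnegative, so $k\le1$. The table shows that all four laws occur. ∎

## 3. The averaging lemma

For an interval $I$, write $G_I=\{x\in G:|x|\in I\}$.

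**Lemma 4.** Let $\eta\in(0,1)$. There are an arbitrarily small $r_1>0$ and a linear map $f\mapsto F$, from $H^1(G)$ to locally absolutely continuous functions on $(0,r_1]$, with the following properties. It sends $1$ to $1$, and for every interval $I\subset(0,r_1)$,
$$\int_IF^2A\,dr\le(1+\eta)\int_{G_I}f^2\,dx,\qquad\int_I(F')^2A\,dr\le(1+\eta)\int_{G_I}|\nabla f|^2\,dx.\tag{6}$$

**Proof.** *Step 1: a measure-preserving parametrization.* Let $\Pi:\mathbb R^{n-1}\to S^{n-1}$ be inverse stereographic projection. Put
$$\varrho(r,y)=\Big(\frac2{1+|y|^2}\Big)^{n-1}1_G(r\Pi(y)).$$
This function is subanalytic, and it is integrable in $y$ on every affine subspace. By (T2), the conditional distribution functions
$$P_j(r,y_1,\dots,y_{j-1},s)=\frac{\int_{\{y_j<s\}}\varrho\,dy_j\cdots dy_{n-1}}{\int\varrho\,dy_j\cdots dy_{n-1}}$$
are definable. For $t\in Q=(0,1)^{n-1}$, define successively
$$y_j(r,t)=\min\{s:P_j(r,y_1(r,t),\dots,y_{j-1}(r,t),s)\ge t_j\},$$
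with $y_j=0$ if the denominator vanishes.

This is the Knothe–Rosenblatt map, which samples each coordinate from its conditional law. For fixed $r$, it sends Lebesgue measure on $Q$ to the probability measure with density proportional to $\varrho(r,\cdot)$.

The maps $\Theta(r,t)=\Pi(y(r,t))$ and $\Phi=r\Theta$ are definable. For every Borel function $\varphi\ge0$ on $\mathbb R^n$,
$$\int_Q\varphi(\Phi(r,t))\,dt=\frac1{A(r)}\int_{G\cap S_r}\varphi\,d\mathcal H^{n-1}.\tag{7}$$

*Step 2: regularity.* The set $\{\Phi\notin G\}$ is definable, and it is null by (7). Take a cell decomposition of $Q\times(0,r_0)$, with $r$ as the last variable, that is compatible with this set and makes $\Phi$ of class $C^1$ on each cell.

The open cells of $Q$ form an open set $Q'$ of full measure. Over each of them the lowest cell is $\{0<r<\delta(t)\}$, with $\delta$ continuous and positive. These lowest cells are open. On them $\Phi$ is therefore $C^1$ and takes its values in $G$.

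*Step 3: the curves are almost radial.* Since $|\Theta|=1$, fact (T1) gives, for every $t\in Q'$,
$$|\partial_r\Phi|^2=1+|r\partial_r\Theta|^2\to1\qquad(r\to0).$$
Choose $\eta'>0$ with $(1+\eta')/(1-\eta')\le1+\eta$. By Egorov's theorem there are a compact $K\subset Q'$ with $|K|>1-\eta'$, and an arbitrarily small $r_1<\min_K\delta$, such that
$$|\partial_r\Phi|^2\le1+\eta'\qquad(t\in K,\ 0<r\le r_1).$$

*Step 4: averaging.* For $f\in C^1(G)\cap H^1(G)$, set
$$F(r)=\frac1{|K|}\int_Kf(\Phi(r,t))\,dt.$$
Compactness of $K$ allows differentiation under the integral. By Cauchy–Schwarz and (7),
$$F'(r)^2\le\frac{1+\eta'}{|K|}\int_K|\nabla f|^2(\Phi(r,t))\,dt\le\frac{1+\eta}{A(r)}\int_{G\cap S_r}|\nabla f|^2 .$$
The same argument bounds $F(r)^2$. Integration in $r$ gives (6). The map extends to $H^1(G)$ by the Meyers–Serrin density theorem, which needs no boundary regularity. ∎

## 4. Proof of Theorem 1(a) and (b)

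By (3) and (4), we must show that $\Gamma J(\varepsilon)\to1$.

**Upper bound.** Take $f=(1-J(|x|)/J(\varepsilon))_+$ in $G\cap B_{r_0}$, and $f=1$ elsewhere. It belongs to $H_W$ for both targets, because it is the limit of $(f-\delta)_+$ as $\delta\downarrow0$. By bounded convergence, $\bar f\to1$.

The Euclidean energy of $f$ is $1/J(\varepsilon)$. A fraction $1-o(1)$ of it lies in any fixed ball about $0$. Hence $\Gamma\le(1+o(1))/J(\varepsilon)$.

**Lower bound.** Let $f$ be the minimizer and fix $\eta$. Apply Lemma 4, with $r_1$ so small that Euclidean energy on $B_{r_1}$ is at most $1+\eta$ times Riemannian energy.

By (6), the functional $f\mapsto F(r_1)$ is bounded on $H^1(\Omega)$. It sends $1$ to $1$. Applying it to $f-1$ and using (P) gives $|F(r_1)-1|\le c_\eta\sqrt\Gamma$. By (6) and Cauchy–Schwarz, for every $s<r_1$,
$$1\le|F(s)|+\big((1+\eta)\sqrt{J(s)}+c_\eta\big)\sqrt\Gamma.\tag{8}$$

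In case (a), $f=0$ on $G\cap B_\varepsilon$, so $F(\varepsilon)=0$. Take $s=\varepsilon$ in (8). Letting $\varepsilon\to0$ and then $\eta\to0$ proves (a).

In case (b), the extension of $f$ by zero belongs to $H^1(B_\varepsilon)$. We claim that
$$\int_{B_\varepsilon}f^2\le o\big(v(\varepsilon)J(\varepsilon)\big)\,\Gamma.\tag{9}$$

Suppose first that $p$ is a cusp. For small $\varepsilon$, the function $f^2$ vanishes on at least half of $B_\varepsilon$. Hölder's inequality and the Sobolev–Poincaré inequality on $B_\varepsilon$ give
$$\|f\|_2^2\le v(\varepsilon)^{1/n}\|f^2\|_{n/(n-1)}\le c\,v(\varepsilon)^{1/n}\|f\|_2\|\nabla f\|_2 .$$
So $\|f\|_2^2\le c\,v(\varepsilon)^{2/n}\Gamma=o(\varepsilon^2)\Gamma$. Since $v(\varepsilon)J(\varepsilon)\asymp\varepsilon^2$, this is (9).

In the remaining case $n=\mu=2$. The point $0$ is not isolated in $\partial G$, so by o-minimality every small circle $S_r$ meets $\partial G$. Apply the one-dimensional Poincaré inequality on these circles, first to functions vanishing near $W_\varepsilon$ and then by closure. This gives $\int_{B_\varepsilon}f^2\le c\varepsilon^2\Gamma$. Since $v(\varepsilon)J(\varepsilon)\asymp\varepsilon^2\log(1/\varepsilon)$, (9) follows again.

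The integral of $A$ over $((1-\eta)\varepsilon,\varepsilon)$ is at least a fixed positive multiple of $v(\varepsilon)$. By (6) and (9), some $s$ in that interval satisfies $F(s)^2\le o(J(\varepsilon))\Gamma$. Also
$$J(s)\le\big((1-\eta)^{2-\mu}+o(1)\big)J(\varepsilon).$$
Insert these bounds in (8). Let $\varepsilon\to0$ and then $\eta\to0$. ∎

## 5. Proof of Theorem 1(c)

Here $n\ge3$ and $C\ne\emptyset$. We use a blow-up argument in the style of Mosco convergence.

### 5.1 Hardy's inequality

If $h$ is locally absolutely continuous on $(0,\infty)$ and $\liminf_{r\to\infty}|h(r)|=0$, then
$$\int_0^\infty h^2r^{n-3}\,dr\le\frac4{(n-2)^2}\int_0^\infty(h')^2r^{n-1}\,dr.\tag{10}$$
Let $K\subset C\cap S^{n-1}$ be compact. There is $r_K>0$ such that $r\omega\in G$ for all $\omega\in K$ and $0<r\le2r_K$. Apply (10) on these rays to a fixed radial cutoff of $f-\bar f$, and use (P). This gives
$$\int_0^{r_K}\!\!\int_K(f(r\omega)-\bar f)^2\,r^{n-3}\,d\omega\,dr\le c_K\,\mathcal E(f),\qquad f\in H^1(\Omega).\tag{11}$$

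### 5.2 Convergence of the boundary

Write $x=(x',x_n)$.

**Lemma 5.** After a rotation, there is a closed subanalytic set $Y\subset Z$ with $\dim Y\le n-2$ and the following property. Every $z\in Z\setminus Y$ has arbitrarily small neighbourhoods, called *boxes*,
$$O=\{|x'-z'|<\delta,\ |x_n-\zeta(x')|<\delta\},$$
in which $Z$ is the graph of the $C^1$ function $\zeta$. For small $\varepsilon$, the set $O\cap(\partial G/\varepsilon)$ is a nonempty finite union of disjoint graphs, each converging to $\zeta$ in $C^1$.

**Proof.** We have $\dim(\partial G\cup Z)<n$. By the good directions lemma [D, Chapter 7, §4], we can rotate so that every vertical line meets $\partial G\cup Z$ in a finite set.

Let $\xi_1(x',\varepsilon)<\xi_2(x',\varepsilon)<\cdots$ be the heights of the points of $\partial G/\varepsilon$ above $x'$. Take a cell decomposition with $\varepsilon$ as the last variable. Require that, on each open cell, the number of heights is constant, each $\xi_i$ is $C^2$, and $\partial_\varepsilon\xi_i$ and $\partial_\varepsilon\partial_{x_j}\xi_i$ have constant signs.

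Over the open cells of $\mathbb R^{n-1}$, the functions $\xi_i$ and $\partial_{x_j}\xi_i$ then converge monotonically, as $\varepsilon\downarrow0$, to subanalytic functions with values in $[-\infty,\infty]$. Outside a closed subanalytic set $Y'\subset\mathbb R^{n-1}$ of dimension at most $n-2$, the following hold locally:

- each limit is finite and continuous, or identically $+\infty$ or $-\infty$;
- any two of the limits $\zeta_i=\lim\xi_i$ are identical or nowhere equal.

By Dini's theorem the convergence is locally uniform there. If $\zeta_i$ is finite, no derivative of $\xi_i$ can tend to infinity uniformly on a ball. So $\xi_i\to\zeta_i$ in $C^1$.

Above the complement of $Y'$, the set $Z$ is the union of the graphs of the finite $\zeta_i$. Take $Y=Z\cap(Y'\times\mathbb R)$. Its vertical fibres are finite, so $\dim Y\le n-2$. ∎

The graph of $\zeta$ cuts a box into two halves $O^\pm$. Each half is contained in $C$ or disjoint from $C$. Suppose $O^+\subset C$, and let $\xi^+_\varepsilon$ be the highest graph in the box. For small $\varepsilon$, the part of $O$ above $\xi_\varepsilon^+$ is a component of $O\cap(G/\varepsilon)$. The symmetric statement holds for $O^-$, and we describe only upper halves below.

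Fact (T3) and a partition of unity give the following decomposition.

**(D)** Let $w\in H^1(C)$ be bounded, with bounded support. After multiplication by a cutoff that changes it arbitrarily little in $H^1(C)$, it is a finite sum of pieces, each a smooth multiple of it. Each piece either has compact support in $C$, or lives in one half of a box $O$ and vanishes near $\partial O$. The boxes may be taken arbitrarily small.

Fix $\psi\in C_c^\infty(\mathbb R^n)$ with $\psi=1$ near $\overline B_1$.

### 5.3 Upper bound for $\Gamma$

Let $0\le\phi\le1$ be admissible for $\operatorname{cap}(C)$, and put $w=\phi-\psi$. By (D), we may assume that $w=\sum w_j$ is a sum of pieces.

If $w_j$ has compact support in $C$, put $w_j^\varepsilon=w_j$. If it lives in $O^+$, put
$$w_j^\varepsilon(x)=w_j\big(x',\,x_n+\zeta(x')-\xi_\varepsilon^+(x')\big)$$
on the part of $O$ above $\xi^+_\varepsilon$, and put $w_j^\varepsilon=0$ on the rest of $G/\varepsilon$. For small $\varepsilon$ these functions belong to $H^1(G/\varepsilon)$. Their gradients, extended by zero, converge in $L^2(\mathbb R^n)$ to $\nabla w_j$.

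The support of $w$ is at positive distance from $Z\cap\overline B_1$. The sets $W_\varepsilon/\varepsilon$ accumulate only on $Z\cap\overline B_1$. Hence $\phi^\varepsilon=\psi+\sum w_j^\varepsilon$ equals $1$ near $W_\varepsilon/\varepsilon$ for small $\varepsilon$. By (5),
$$\int_{G/\varepsilon}|\nabla\phi^\varepsilon|^2\to\int_C|\nabla\phi|^2.$$
The test function $1-\phi^\varepsilon(x/\varepsilon)$ has mean tending to $1$. Therefore
$$\limsup_{\varepsilon\to0}\varepsilon^{2-n}\Gamma(W_\varepsilon)\le\operatorname{cap}(C)<\infty.\tag{12}$$

At a needle, (T3) gives $\operatorname{cap}(C)=0$. So (12) also proves that $\varepsilon^{n-2}T(W_\varepsilon)\to\infty$ at needles.

### 5.4 Lower bound for $\Gamma$

Let $\ell=\liminf\varepsilon^{2-n}\Gamma(W_\varepsilon)$, and work along a sequence realizing this limit. Let $f_\varepsilon$ be the minimizers, and put $\phi_\varepsilon(x)=1-f_\varepsilon(\varepsilon x)$.

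By (11) and (12), a subsequence converges weakly in $H^1_{\rm loc}(C)$ to a function $\phi$ with $\int_C|\nabla\phi|^2\le\ell$. They also show that $\phi/|x|$ is square integrable on the cone over each compact $K\subset C\cap S^{n-1}$. Hence $\liminf_{r\to\infty}|\phi(r\omega)|=0$ on almost every ray of $C$. Now (10) gives $\phi/|x|\in L^2(C)$.

Next let $O\subset B_1$ be a box with $O^+\subset C$. Consider the functions
$$(x',t)\mapsto\phi_\varepsilon(x',\xi_\varepsilon^+(x')+t)-1,\qquad |x'-z'|<\delta,\quad 0<t<\delta/2.$$
They have bounded energy and zero trace at $t=0$. They therefore converge weakly in $H^1$ to $\phi(x',\zeta(x')+t)-1$. So $\phi$ has trace $1$ on the graph of $\zeta$, from the side $O^+$.

Truncate $\phi$ to $[0,1]$ and cut it off at a large radius. Since $\phi/|x|\in L^2(C)$, this increases its energy by an arbitrarily small amount.

Fix $s<1$. Apply (D) to $\phi-\psi$, using boxes of diameter less than $1-s$. A box that meets $\overline B_s$ lies in $B_1$. Its pieces have zero trace, so they can be approximated by functions with compact support in $C$. All other pieces already vanish near $\partial C\cap\overline B_s$.

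We obtain functions of bounded support, equal to $1$ near $\partial C\cap\overline B_s$, whose energies exceed $\ell$ by arbitrarily little. By scaling, $\ell\ge s^{n-2}\operatorname{cap}(C)$. Let $s\to1$.

### 5.5 Positivity

If $\dim\partial C=n-1$, some box $O\subset B_1$ has a half contained in $C$. Every admissible $\phi$ has trace $1$ on the graph from that side. The trace inequality and (10) bound $\int_C|\nabla\phi|^2$ below by a positive constant. Together with (3), this proves (c). ∎

## 6. Proof of Theorem 1(d)

Let $n=3$ and let $p$ be a needle. The complement of $\partial C$ is connected, so it equals $C$. Thus $S^2\setminus C$ is finite.

By Hardt triviality, for small $r$ the components of $\{\omega\in S^2:r\omega\notin G\}$ form finitely many subanalytic families. Their diameters tend to zero, because they accumulate only on $S^2\setminus C$.

The families consisting of single points, together with the origin, sweep out a subanalytic set $Y_0\subset\mathbb R^3$ of dimension at most one. Since $\partial G$ has local dimension two, at least one other family $E_i(r)$ exists. Puiseux expansion gives the exponents $b_{il}\ge0$, with $b_{ii}>0$. Hence $b>0$.

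Let $q$ attain the minimum defining $b$. Varying $q$ towards each vertex of the simplex gives
$$\sum_iq_ib_{il}\ge b\qquad\text{for every }l.\tag{13}$$
Choose $\alpha_i(r)\in E_i(r)$ subanalytically. Put $\delta_i(r)=\operatorname{diam}E_i(r)$, $L=\log(1/r)$, and
$$h_i(r,\omega)=-\tfrac12\log\big(|\omega-\alpha_i|^2+\delta_i^2\big),\qquad h=\sum_iq_ih_i.$$
The norms $\|h_i(r,\cdot)\|_{L^2(S^2)}$ are bounded.

### 6.1 The energy of $h$

Let $\sigma$ be normalized area on $S^2$, and put
$$d\nu_i=\frac{\delta_i^2(4+\delta_i^2)}{(|\omega-\alpha_i|^2+\delta_i^2)^2}\,d\sigma .$$
This density is the Jacobian of a Möbius transformation of $S^2$. In particular $\nu_i$ is a probability measure.

In the variable $t=|\omega-\alpha_i|^2$, we have $d\sigma=dt/4$, and the Laplacian of a function of $t$ is $\partial_t\big(t(4-t)\partial_t\big)$. Direct differentiation then gives
$$\int_{S^2}\nabla_\omega h_i\cdot\nabla_\omega\varphi\,d\omega=2\pi\big(\nu_i(\varphi)-\sigma(\varphi)\big),\qquad\varphi\in H^1(S^2).\tag{14}$$

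Suppose $\delta_i\le\delta_l$. Then
$$|h_l(\omega)-h_l(\alpha_i)|\le\log\big(1+|\omega-\alpha_i|/\delta_i\big),$$
and the right side has bounded $\nu_i$-integral. Also $h_l(\alpha_i)=b_{il}L+O(1)$. Taking $\varphi=h_l$ in (14), and using symmetry in $i$ and $l$, we obtain
$$\int_{S^2}|\nabla_\omega h|^2\,d\omega=2\pi bL+O(1).\tag{15}$$

By (T1), $r\alpha_i'\to0$ and $r\delta_i'\to0$. Hence
$$|r\partial_rh_i|\le o(1)\big(|\omega-\alpha_i|^2+\delta_i^2\big)^{-1/2},$$
and so $\int_{S^2}|r\partial_rh|^2d\omega=o(L)$. Integrating in $r$ gives
$$\int_{B_\rho}|\nabla h|^2dx\sim2\pi b\,\rho\log(1/\rho)\qquad(\rho\to0).\tag{16}$$

### 6.2 Upper bound for $\Gamma$

On $E_l(r)$ we have $h_i\ge b_{il}L-O(1)$. By (13), there is a constant $c$ such that
$$h>L_\varepsilon:=b\log(1/\varepsilon)-c\qquad\text{on }E_l(r),\text{ for all }l\text{ and all }r\le\varepsilon.$$
Fix $\eta>0$. Let $\chi$ be a smooth cutoff equal to $1$ on $[0,1+\eta]$ and to $0$ beyond $1+2\eta$. Put
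$$f=\big(1-\chi(|x|/\varepsilon)\,h_+/L_\varepsilon\big)_+ .$$
This function vanishes near every point of $W_\varepsilon\setminus Y_0$. By (T3), it belongs to $H_{W_\varepsilon}$. Its mean tends to $1$.

The cutoff term $h\,\nabla[\chi(|x|/\varepsilon)]$ has squared $L^2$ norm $O_\eta(\varepsilon)$, which is negligible compared with (16). Therefore
$$\Gamma(W_\varepsilon)\le(1+2\eta+o(1))\frac{2\pi\varepsilon}{b\log(1/\varepsilon)}.\tag{17}$$

### 6.3 Lower bound for $\Gamma$

Let $\varphi\in H^1(S^2)$ vanish near every $E_i(r)$. Each circle $|\omega-\alpha_i|=s$ with $s<\delta_i/2$ meets the connected set $E_i(r)$. Let $D_i$ be the cap $|\omega-\alpha_i|<\delta_i/2$. The Poincaré inequality on these circles gives
$$\int_{D_i}\varphi^2\,d\omega\le c\,\delta_i^2\|\nabla_\omega\varphi\|_2^2.$$
The density of $\nu_i$ is at most $c\delta_i^{-2}$, and $\nu_i(D_i)\ge1/5$. So the $\nu_i$-average of $\varphi$ over $D_i$ is $O(\|\nabla_\omega\varphi\|_2)$.

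By conformal invariance of the energy, $\nu_i$ satisfies the same Poincaré inequality as $\sigma$. Hence $|\nu_i(\varphi)|\le c\|\nabla_\omega\varphi\|_2$, with $c$ independent of $r$. Sum (14) with weights $q_i$ and use (15). This gives
$$\sigma(\varphi)^2\le(1+o(1))\frac{bL}{2\pi}\|\nabla_\omega\varphi\|_2^2\qquad(r\to0).$$

Apply this on the spheres $S_r$, $\eta\varepsilon<r<\varepsilon$, to functions that vanish near $W_\varepsilon$ and are extended by zero to $B_\varepsilon$. Integrate in $r$ and pass to the closure. For the nonnegative minimizer $f$ we get
$$\Gamma(W_\varepsilon)\ge(1-o(1))\frac{2\pi}{b\log(1/\varepsilon)}\int_{\eta\varepsilon}^\varepsilon\sigma\big(f(r\,\cdot)\big)^2dr.\tag{18}$$

Let $K\subset C\cap S^2$ be compact. By (11) and (17),
$$\int_0^\varepsilon\!\int_K(f(r\omega)-1)^2\,d\omega\,dr=o(\varepsilon).$$
Since $f\ge0$, the integral in (18) is at least $\big((1-\eta)\sigma(K)^2-o(1)\big)\varepsilon$. Let $\sigma(K)\to1$ and $\eta\to0$. Together with (17) and (3), this proves (d) and completes the proof of Theorem 1. ∎

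## 7. Proof of Theorem 3

We use the notation of Section 1.4. The trace inequality on the window shows that $1\notin H_W$, so $\Gamma(W)>0$. Since $cr^2\le A(r)\le c'r$, we have $J(\varepsilon)\to\infty$ and $J\in L^1(\Omega)$.

**Step 1: the main term.** The metric is $dr^2+\mathfrak j^2d\theta^2$ with $\mathfrak j=r(1+O(r^2))$. Put $t=(\theta-\theta_0)/(\theta_1-\theta_0)\in(0,1)$. Then
$$\mathfrak j\,d\theta=A(r)(1+O(r^2))\,dt+O(r)\,dr.\tag{19}$$
For $\phi\in H^1(\Omega)$ let $F_\phi(r)=\int_0^1\phi(r,t)\,dt$. Put $U_\varepsilon=U\cap\{\varepsilon<r<r_0\}$. Differentiating at fixed $t$ and using (19) gives
$$F_\phi(r_0)-F_\phi(\varepsilon)=\int_{U_\varepsilon}(-\nabla J+X)\cdot\nabla\phi,\tag{20}$$
where $X$ is a fixed vector field with $|X|\le cr/A$. It is square integrable on $U_0$, because $\int_0^{r_0}r^2A^{-1}dr<\infty$.

The function $f_\varepsilon=(J(\varepsilon)-J)_+$ belongs to $H_W$. It satisfies $\mathcal E(f_\varepsilon)=J(\varepsilon)$ and $\bar f_\varepsilon=J(\varepsilon)-\bar J+o(1)$. Put $w_\varepsilon=u_W/V-f_\varepsilon$. Expanding its energy gives
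$$\frac TV=2\bar f_\varepsilon-\mathcal E(f_\varepsilon)+\mathcal E(w_\varepsilon)=J(\varepsilon)-2\bar J+\mathcal E(w_\varepsilon)+o(1).\tag{21}$$
By (20), for $\phi\in H_W$,
$$\mathcal E(w_\varepsilon,\phi)=\Lambda_\varepsilon(\phi)+F_\phi(\varepsilon),\qquad\Lambda_\varepsilon(\phi):=\bar\phi-F_\phi(r_0)+\int_{U_\varepsilon}X\cdot\nabla\phi.\tag{22}$$

**Step 2: the global correction.** By (P), $H^1(\Omega)/\mathbb R$ is a Hilbert space with inner product $\mathcal E$. The $\Lambda_\varepsilon$ are bounded functionals on it, and they converge in norm to $\Lambda_0$. Let $w_0$ represent $\Lambda_0$, and put
$$N=J-w_0-\overline{J-w_0}.$$
By (20), $\mathcal E(N,\phi)=-\bar\phi$ whenever $\phi$ vanishes near $p$. Such functions are dense in $H^1(\Omega)$, by truncation and (T3). This proves existence and uniqueness of $N$.

**Step 3: the correction at the window.** Put $\xi=J(\varepsilon)-J(r)$. The map $z=e^{\pi(\xi+it)}$ takes the strip $S=\mathbb R\times(0,1)$ onto the upper half-plane. The window corresponds to an interval $I\subset[-1,1]$ of length $m$ that contains $0$. The logarithmic capacity of $I$ is $m/4$.

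Let $G_I$ be the Green function of $\mathbb C\setminus I$ with pole at infinity. Put
$$\psi=\frac1\pi G_I(z)-\xi_+,\qquad\beta=\frac1\pi\log\frac4m .$$
The function $\psi$ has finite energy on $S$ and vanishes continuously on $I$. As $\xi\to+\infty$, both $\psi-\beta$ and $\nabla\psi$ are $O(e^{-\pi\xi})$.

The function $G_I$ is harmonic off $I$ and symmetric about the real axis. Hence
$$\int_S\nabla\psi\cdot\nabla\phi\,d\xi\,dt=\int_0^1\phi(0,t)\,dt\tag{23}$$
for every $\phi$ of finite energy that vanishes near $I$ and for large $\xi$. Truncation and a cutoff at large $\xi$ extend (23) to $\phi=\psi$.

Now $G_I(z)-\pi\beta$ is an average of $\log|z-s|$ over $s\in I$. Each of these functions has mean zero on $|z|=1$. So (23) gives $\int_S|\nabla\psi|^2=\beta$.

Put $L=J(\varepsilon)/2$. Let $\chi$ be a smooth cutoff equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. Define
$$\psi_\varepsilon=\beta+\chi(\xi-L)(\psi-\beta)$$
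on $U\cap\{\xi<L+1\}$, and $\psi_\varepsilon=\beta$ on the rest of $\Omega$. Then $\psi_\varepsilon\in H_W$.

The region $\{\xi<L+1\}$ shrinks to $p$ as $\varepsilon\to0$. By (19), the metric there is $A^2(1+o(1))(d\xi^2+dt^2)$, uniformly as quadratic forms. Dirichlet energy is conformally invariant, so $\mathcal E(\psi_\varepsilon)\to\beta$.

Let $\phi\in H^1(\Omega)$ vanish in $U$ near $W$. Extend its restriction to $\{\xi<L+1\}$ to all of $S$ by reflection in the line $\xi=L+1$, and apply (23). Since $\|\nabla(\psi-\psi_\varepsilon)\|_{L^2(S)}\to0$, we obtain
$$\mathcal E(\psi_\varepsilon,\phi)=F_\phi(\varepsilon)+o(1)\,\mathcal E(\phi)^{1/2}.\tag{24}$$
The error is uniform in $\phi$, so (24) holds on all of $H_W$.

**Step 4: conclusion.** By (22) and (24), $w_\varepsilon-\psi_\varepsilon$ differs by $o(1)$ in energy from the orthogonal projection of $w_0$ onto $H_W$. That projection tends to $w_0$, by the density statement in Step 2. Hence
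$$\mathcal E(w_\varepsilon-w_0-\psi_\varepsilon)\to0.$$
The support of $\nabla\psi_\varepsilon$ shrinks to $p$, so $\nabla\psi_\varepsilon\to0$ weakly in $L^2$. Therefore
$$\mathcal E(w_\varepsilon)\to\mathcal E(w_0)+\beta=\mathcal E(N-J)+\beta.$$
With (21), this proves the expansion of $T$.

It also follows that $w_\varepsilon-\bar w_\varepsilon\to w_0-\bar w_0$ weakly in $H^1(\Omega)$. Hence $u_W-T+VN\to0$ in $L^2_{\rm loc}(\Omega)$. This function is harmonic, so the convergence is locally uniform.

**Step 5: corners and cusps.** At a corner, $1/A(r)=1/(\alpha r)+O(1)$. Integration gives the stated formula.

At a cusp, take normal coordinates whose first axis is the common tangent. Let $x(s)$ be one of the arcs, parametrized by arclength. The Christoffel symbols are $O(|x|)$, their quadratic form vanishes on the radial vector, and $\dot x=x/s+O(s)$. They therefore contribute only $O(s^2)$ to $\ddot x$. This gives
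$$x_2(s)=\frac{\kappa_is^2}2+\frac{\kappa_i's^3}6+O(s^4),\qquad r=s+O(s^3).$$
Hence $\theta_i(r)=\kappa_ir/2+\kappa_i'r^2/6+O(r^3)$, and
$$\frac1{A(r)}=\frac2{(\kappa_1-\kappa_0)r^2}-\frac{2(\kappa_1'-\kappa_0')}{3(\kappa_1-\kappa_0)^2\,r}+O(1).$$
Integration gives (2). ∎
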